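\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rproj}[1]{\mathscr{P}(#1)}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\gen}{gen}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Cayley Transforms and Patching in Isometry Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

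\begin{abstract}
Bayer-Fluckiger and First expressed the size of the genus of a unimodular
quadratic space in terms of Dickson invariants. For orders over a semilocal
principal ideal domain, their formula shows that this size is a finite power
of $2$. We give a short proof of the formula. In place of a generation theorem
for pseudo-reflections, we use the fact that over a semilocal ring, every
isometry with trivial Dickson invariants is a single Cayley transform.
The residue field $\F_2$ no longer has to be excluded.
We also correct the accompanying statement about hereditary orders.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $R$ be a principal ideal domain with finitely many primes. Write $F$ for its
fraction field, $S$ for the product of its completions at the nonzero primes, and
$K=S\otimes_RF$. Two quadratic spaces over an $R$-algebra are in the same
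\emph{genus} when they are isometric over both $S$ and $F$. The main theorem of
Bayer-Fluckiger and First \cite[Th.~5.1]{BF} counts the isometry classes in the
genus of a unimodular space $(P,[f])$:
\[
|\gen_{S,F}(P,[f])|=\frac{|\Delta(O([f_K]))|}{|\Delta(O([f_F]))+\Delta(O([f_S]))|}\ .
\]
Here $O$ denotes the isometry group, and the Dickson map $\Delta$ takes values in
a finite product of copies of $\Z/2\Z$. The theorem is stated more generally for
an open subring $S$ and a dense subring $F$ of a semilocal topological ring $K$
which does not have $\F_2$ as a residue field.

The difficulty lies in weak approximation, that is, in showing that the closure
of $O([f_F])$ contains $\ker\Delta$. In \cite{BF} this is deduced from First's
determination of the group generated by pseudo-reflections \cite[\S5]{Fi}, which
in turn rests on extensions of Witt's Theorem to noncommutative semilocal rings
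(\cite{Reiter}, \cite{Fi}). We know of no other proof in this generality; for
recent work on ordinary quadratic forms over semilocal rings, see \cite{GN}.

\medskip

This paper gives a direct proof. We show that:
\begin{enumerate}
\item[(1)] Over a semilocal ring, every element of $\ker\Delta$ has the form
\[
1-\gamma(1+c\gamma)^{-1},
\]
where $c$ represents the given quadratic form and $\gamma$ represents the zero
form (Theorem~\ref{TH:cayley}).
\item[(2)] Weak approximation holds, since $c$ and $\gamma$ range over affine
spaces (Theorem~\ref{TH:density}).
\item[(3)] The genus formula holds in the full generality of \cite{BF}, and
without restriction on the residue fields (Theorem~\ref{TH:main}).
\end{enumerate}
Statement (1) comes down to finding one nondegenerate ``alternating'' form on the
image of $1-g$, where $g$ is the given isometry. The only possible obstruction is
the parity of a dimension, and this parity is the Dickson invariant. The proof
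needs no reflections, no form of Witt's Theorem and no group schemes. Beyond basic
ring theory, we quote only the classical fact that $\Delta$ is a homomorphism.

As an application of the formula, it is asserted in \cite[Th.~6.7]{BF} that the
genus has size $1$ over every hereditary order. This needs an extra hypothesis.
We give a counterexample, and prove the assertion for maximal orders and for
hereditary orders whose maximal ideals are stable under the involution.

\medskip

Several ideas used here are old. Deriving weak approximation from the Cayley
transform is classical over fields of characteristic not $2$ \cite[\S7.1]{PR};
see \cite[Rm.~4.1]{HHK} for its use in patching. That transform is the case
$c=\frac12$ of (1), and it misses the isometries with eigenvalue $-1$. Our point
is that nothing in $\ker\Delta$ is missed once $c$ is allowed to vary.
Geometrically, the graph of an isometry is a Lagrangian of $[f]\perp[-f]$, and
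each $c$ gives one of the usual affine charts on the set of Lagrangians. The
expression $\gamma(1+c\gamma)^{-1}$ is a quasi-inverse in the sense of
\cite{Loos}, and studying $g$ by means of a form on the image of $1-g$ is due to
Wall \cite{Wall}. The passage from weak approximation to the genus is the standard
double coset argument (cf.\ \cite{Nis}). Our version of it, together with the
preliminary lemmas, condenses the treatment in \cite{BF}.

\medskip

Section~\ref{section:prelim} fixes notation. Statements (1) and (2) are proved in
section~\ref{section:density}, and the main theorem in
section~\ref{section:patching}. Section~\ref{section:size-one}, on which nothing
else depends, treats hereditary orders.

\section{Preliminaries}
\label{section:prelim}

The definitions in this section agree with those of \cite[\S1]{BF}.

\subsection{Quadratic Forms}

A \emph{unitary ring} $(A,\sigma,u,\Lambda)$ consists of a ring with involution
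$(A,\sigma)$, a central element $u$ with $u^\sigma u=1$, and an additive group
$\Lambda$ such that
\[
\{a-a^\sigma u: a\in A\}\subseteq\Lambda\subseteq\{a\in A: a^\sigma u=-a\}
\]
and $a^\sigma\Lambda a\subseteq\Lambda$ for all $a\in A$.
We write $\rproj{A}$ for the finitely generated projective right $A$-modules.
The dual of $P\in\rproj{A}$ is $P^*=\Hom_A(P,A)$, with
$(\phi a)x=a^\sigma(\phi x)$.

A \emph{form} on $P$ is a biadditive map $t:P\times P\to A$ with
$t(xa,yb)=a^\sigma t(x,y)b$. It is \emph{unimodular} if $x\mapsto t(x,\cdot)$ is
an isomorphism $P\to P^*$. Let $\calS(P)$ be the group of all forms on $P$, and put
\begin{gather*}
t^\dagger(x,y)=t(y,x)^\sigma u,\qquad (t\bullet\phi)(x,y)=t(\phi x,\phi y),\\
\Lambda_P=\{t\in\calS(P): t^\dagger=-t\text{ and }t(x,x)\in\Lambda
\text{ for all }x\in P\}.
\end{gather*}
Here $\phi:P'\to P$ is any homomorphism; note that
$\Lambda_P\bullet\phi\subseteq\Lambda_{P'}$.
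A \emph{quadratic space} is a pair $(P,[f])$, where $[f]$ is a class in
$\calQ(P):=\calS(P)/\Lambda_P$. It is \emph{unimodular} if $f+f^\dagger$ is.
An \emph{isometry} $(P',[f'])\to(P,[f])$ is an isomorphism $\phi:P'\to P$ with
$[f]\bullet\phi=[f']$. The isometries of $(P,[f])$ onto itself form the group
$O([f])$.

\begin{lem}\label{LM:generators}
Let $\{x_j,\phi_j\}$ be a finite dual basis of $P$, so that $x=\sum_jx_j(\phi_jx)$
for all $x$. The following conditions on $\mu\in\calS(P)$ are equivalent:
\begin{enumerate}
\item[(a)] $\mu\in\Lambda_P$;
\item[(b)] $\mu^\dagger=-\mu$ and $\mu(x_j,x_j)\in\Lambda$ for all $j$;
\item[(c)] $\mu(x,y)=(t-t^\dagger)(x,y)+\sum_j(\phi_jx)^\sigma\lambda_j(\phi_jy)$
for some $t\in\calS(P)$, $\lambda_j\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are immediate. Given (b),
take $\lambda_j=\mu(x_j,x_j)$ and
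$t(x,y)=\sum_{j<l}(\phi_jx)^\sigma\mu(x_j,x_l)(\phi_ly)$.
\end{proof}

\subsection{Scalar Extension}
\label{subsection:scalars}

Let $R$ be a commutative ring. We speak of a \emph{unitary $R$-algebra} when $A$
is an $R$-algebra, $\sigma$ is $R$-linear and $\Lambda$ is an $R$-submodule. For a
commutative $R$-algebra $T$, a subscript $T$ means tensoring with $T$ over $R$,
except that $\Lambda_T$ denotes the image of $\Lambda\otimes_RT$ in $A_T$. We have
\[
\Hom_A(P',P)_T=\Hom_{A_T}(P'_T,P_T),\quad \calS(P)_T=\calS(P_T),\quad
\calQ(P)_T=\calQ(P_T).
\]
The first two identifications are clear for free modules and pass to summands.
The third follows because the image of $\Lambda_P$ spans $\Lambda_{P_T}$ over $T$,
by Lemma~\ref{LM:generators}(c).

\subsection{The Dickson Map}
\label{subsection:dickson}

Suppose that $A$ is \emph{semilocal}, meaning that $\bar A=A/\Jac(A)$ is
semisimple. This holds if $A$ is module-finite over a commutative semilocal ring
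\cite[(20.6)]{Lam}. A bar will denote reduction modulo $\Jac(A)$. The unitary ring
$\bar A$ is a product of unitary rings $(A_i,\sigma_i,u_i,\Lambda_i)$, where $A_i$
is either simple or a product of two simple rings exchanged by $\sigma_i$. The
factor $A_i$ is \emph{split-orthogonal} if $A_i\cong\mathrm{M}_n(k)$ for a field
$k$, $\sigma_i$ is trivial on $k$, and $\Lambda_i$ is a $k$-subspace of dimension
$\frac12n(n-1)$.

Let $(P,[f])$ be unimodular. Its reduction splits into unimodular spaces
$(P_i,[f_i])$ over the rings $A_i$. Let $\calI=\calI(P)$ be the set of $i$ such
that $A_i$ is split-orthogonal and $P_i\ne0$. The \emph{Dickson map} is
\[
\Delta:O([f])\to(\Z/2\Z)^{\calI},\qquad
\Delta(g)=\big(\mathrm{length}\,(1-\bar g)P_i\bmod 2\big)_{i\in\calI}.
\]
The length here is the rank of $1-\bar g$ in the matrix algebra $\End_{A_i}(P_i)$,
so this is the map used in \cite{BF}. It is a group homomorphism
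\cite[\S5.1]{Fi}. Up to Morita equivalence, this is the classical fact that
$g\mapsto\mathrm{rank}(1-g)\bmod 2$ is a homomorphism on the orthogonal group of a
nondegenerate quadratic form over a field \cite[Th.~11.43]{Taylor}.

\subsection{Some Topology}

Let $K$ be a commutative topological ring in which $K^\times$ is open and
inversion is continuous. We topologize each $M\in\rproj{K}$ as a summand of some
$K^n$. Linear and bilinear maps between such modules extend to the ambient free
modules, where they are given by polynomials. They are therefore continuous. In
particular, the topology does not depend on the embedding.

\begin{lem}\label{LM:topology}
Let $F$ be a dense subring of $K$ with $F\cap K^\times=F^\times$, let $S$ be an
open subring of $K$, and let $M\in\rproj{K}$.
\begin{enumerate}
\item[(i)] Every $F$-submodule $L\subseteq M$ is dense in $LK$.
\item[(ii)] Every $S$-submodule $L\subseteq M$ with $LK=M$ is open.
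\item[(iii)] If $E$ is an $F$-algebra with $E\in\rproj{F}$, then $E_K^\times$ is
open in $E_K$, it is a topological group, and $E\cap E_K^\times=E^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Approximate the coefficients of a linear combination of elements of $L$.

(ii) Choose a surjection $K^n\to M$ sending the standard basis into $L$, and a
linear section $s$. Then $L$ contains the open subgroup $s^{-1}(S^n)$.

(iii) Write $E\oplus Q=F^n$. For $a\in E_K$, let $m(a)\in\mathrm{M}_n(K)$ act by
left multiplication by $a$ on $E_K$ and as the identity on $Q_K$. Over either $F$
or $K$, the element $a$ is a unit if and only if $\det m(a)$ is, and then
$a^{-1}=m(a)^{-1}(1\oplus0)$. Now use Cramer's rule.
\end{proof}

\section{Weak Approximation}
\label{section:density}

In this section, $(P,[f])$ is a unimodular quadratic space over a unitary ring
$(A,\sigma,u,\Lambda)$. We write $h=f+f^\dagger$ and $E=\End_A(P)$.

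\subsection{Cayley Transforms}

Let $\tau$ be the involution of $E$ defined by $h(ax,y)=h(x,a^\tau y)$. Every form
on $P$ equals $h(\cdot,a\,\cdot)$ for a unique $a\in E$. Under this bijection,
$\dagger$ becomes $\tau$, and $t\mapsto t\bullet b$ becomes $a\mapsto b^\tau ab$.
Let $\Gamma\subseteq E$ correspond to $\Lambda_P$, and let the coset $X$ of
$\Gamma$ correspond to $f+\Lambda_P$. For $a\in E$, $\gamma\in\Gamma$ and
$c\in X$, we then have
\[
a\equiv a^\tau\pmod\Gamma,\qquad \gamma^\tau=-\gamma,\qquad
a^\tau\gamma a\in\Gamma,\qquad c+c^\tau=1.
\]
An element $g\in E^\times$ is an isometry if and only if
$c-g^\tau cg\in\Gamma$. Adding the adjoint, we see that this relation implies
$g^\tau g=1$.

For any $g\in E$ and $c\in X$, we have
\begin{equation}\label{EQ:basic}
c-g^\tau cg\equiv b^\tau a\pmod\Gamma,\qquad\text{where }a=1-g,\quad b=1-ca.
\end{equation}
Indeed, the left side is $a^\tau c+ca-a^\tau ca$, and replacing its first and last
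terms by their adjoints gives $(c^\tau+c)a-a^\tau c^\tau a=b^\tau a$.

On the set $U=\{(c,\gamma)\in X\times\Gamma:1+c\gamma\in E^\times\}$, define the
\emph{Cayley transform}
\[
C(c,\gamma)=1-\gamma(1+c\gamma)^{-1}=(1-c^\tau\gamma)(1+c\gamma)^{-1}.
\]

\begin{lem}\label{LM:cayley}
We have $C(U)\subseteq O([f])$. An isometry $g$ lies in $C(U)$ provided that
$1-c(1-g)$ is invertible for some $c\in X$.
\end{lem}

\begin{proof}
We use the notation of \eqref{EQ:basic}. Let $g=C(c,\gamma)$. Since $1+c\gamma$ is
invertible, so are $1+\gamma c$ and its adjoint $1-c^\tau\gamma$, and hence so is
$g$. Moreover, $b=(1+c\gamma)^{-1}$ and $a=\gamma b$. Thus
$b^\tau a=b^\tau\gamma b\in\Gamma$, and $g$ is an isometry.

Conversely, let $g$ be an isometry with $b$ invertible, and put $\gamma=ab^{-1}$.
Then $b^\tau\gamma b=b^\tau a\in\Gamma$, so $\gamma\in\Gamma$. Also
$1+c\gamma=b^{-1}$, so $g=1-\gamma b=C(c,\gamma)$.
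\end{proof}

\subsection{The Kernel of the Dickson Map}

The next lemma generalizes the fact that a vector space of even dimension carries
a nondegenerate alternating form.

\begin{lem}\label{LM:alternating}
Suppose $A$ is semisimple. Let $W\in\rproj{A}$ satisfy $W\cong W^*$, and assume
that its component over each split-orthogonal factor of $A$ has even length. Then
$\Lambda_W$ contains a unimodular form.
\end{lem}

\begin{proof}
The conclusion is preserved by direct sums. It holds for any module $V\oplus V^*$:
take $t-t^\dagger$, where $t(x\oplus\phi,y\oplus\psi)=\phi y$. By assumption, $W$
is a direct sum of such modules and of self-dual simple modules belonging to
factors that are not split-orthogonal. A nonzero form on a simple module is
unimodular. So it is enough to show that if $V\cong V^*$ is simple and
$\Lambda_V=0$, then the factor of $A$ acting on $V$ is split-orthogonal.

Replace $A$ by this factor, which is a simple ring because $V\cong V^*$. Fix a
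unimodular form $t$ on $V$. As $\Lambda_V=0$, all forms on $V$ are fixed by
$\dagger$. Applying this to $t$ and to $t(\cdot,d\,\cdot)$ gives
\[
t(dx,y)=t(x,dy)\qquad\text{for all }d\in k:=\End_A(V).
\]
Since taking adjoints reverses products, $k$ is a field. Hence
$A\cong\mathrm{M}_n(k)$, and the same identity shows that $\sigma$ is trivial on
$k$. Now $\calS(V)=kt$ and $A_A\cong V^n$, so forms on $A_A$ are described by
$n\times n$ Gram matrices over $k$, with $\dagger$ acting as transposition. Since
$\Lambda_V=0$, the forms in $\Lambda_{A_A}$ are those with alternating matrix. The
$k$-linear isomorphism $\calS(A_A)\to A$, $\mu\mapsto\mu(1,1)$, maps them onto
$\Lambda$. Thus $\Lambda$ is a $k$-subspace of dimension $\frac12n(n-1)$.
\end{proof}

\begin{thm}\label{TH:cayley}
If $A$ is semilocal, then $\ker\Delta\subseteq C(U)$.
\end{thm}

\begin{proof}
Let $g\in\ker\Delta$ and $a=1-g$. By Lemma~\ref{LM:cayley}, we need $c\in X$ such
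that $b=1-ca$ is invertible. Invertibility can be tested on $\bar P$, by
Nakayama's Lemma, and $\Lambda_P\to\Lambda_{\bar P}$ is onto, by
Lemma~\ref{LM:generators}(c). We may therefore assume that $A$ is semisimple.

Let $W=aP$. Since $a^\tau=1-g^{-1}=-g^{-1}a$, the surjection $P\to W^*$ induced by
$h$ has kernel $\ker a^\tau=\ker a$. Thus $W^*\cong P/\ker a\cong W$. As
$\Delta(g)=0$, Lemma~\ref{LM:alternating} gives a unimodular form
$\mu\in\Lambda_W$.

Start with any $c_0\in X$ and put $b_0=1-c_0a$. By \eqref{EQ:basic}, the form
$h(b_0x,ay)=h(x,b_0^\tau ay)$ lies in $\Lambda_P$. It vanishes for $y\in\ker a$,
and hence also for $x\in\ker a$. It therefore equals $\mu_0(ax,ay)$ for some
$\mu_0\in\Lambda_W$. Pull $\mu-\mu_0$ back along a projection $P\to W$, let
$\gamma\in\Gamma$ be the corresponding endomorphism, and take $c=c_0+\gamma$. Then
$b^\tau a=b_0^\tau a+a^\tau\gamma a$, which means that
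\[
h(bx,ay)=\mu(ax,ay)\qquad\text{for all }x,y\in P.
\]
If $bx=0$, then $ax=0$ because $\mu$ is unimodular, and so $x=bx+cax=0$. Since $P$
has finite length, $b$ is invertible.
\end{proof}

\subsection{Density}

The following theorem contains \cite[Th.~3.4]{BF}.

\begin{thm}\label{TH:density}
Let $K$ be a commutative semilocal topological ring in which $K^\times$ is open
and inversion is continuous, and let $F$ be a dense subring with
$F\cap K^\times=F^\times$. Suppose that $(A,\sigma,u,\Lambda)$ is a unitary
$F$-algebra with $A\in\rproj{F}$. Then the closure of $O([f])$ in $O([f_K])$
contains the kernel of the Dickson map of $[f_K]$.
\end{thm}

\begin{proof}
The algebra $E$ is an $F$-summand of some $\mathrm{M}_n(A)$, so $E\in\rproj{F}$.
Let $\Gamma_K$, $X_K$, $U_K$ be the sets attached to $[f_K]$ as above.
By~\ref{subsection:scalars}, $\Gamma_K=\Gamma K$, so $X\times\Gamma$ is dense in
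$X_K\times\Gamma_K$ by Lemma~\ref{LM:topology}(i). By
Lemma~\ref{LM:topology}(iii), $U_K$ is open in $X_K\times\Gamma_K$, it meets
$X\times\Gamma$ in $U$, and $C$ is continuous on it. Hence $C(U)$ is dense in
$C(U_K)$. The first set lies in $O([f])$ by Lemma~\ref{LM:cayley}, and the second
contains $\ker\Delta$ by Theorem~\ref{TH:cayley}.
\end{proof}

\section{Patching}
\label{section:patching}

We can now prove the main theorem. Its hypotheses are those of
\cite[Th.~5.1]{BF}, with the condition on $\F_2$ omitted. We write
$\gen_{S,F}(P,[f])$ for the set of isometry classes of quadratic spaces over $A$
that become isometric to $(P,[f])$ over $S$ and over $F$.

\begin{thm}\label{TH:main}
Let $S$ and $F$ be subrings of a commutative semilocal topological ring $K$, and
put $R=S\cap F$. Let $(P,[f])$ be a unimodular quadratic space over a unitary
$R$-algebra $(A,\sigma,u,\Lambda)$. Suppose that:
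\begin{enumerate}
\item[(1)] $K^\times$ is open and inversion on it is continuous;
\item[(2)] $F$ is dense, and $F\cap K^\times=F^\times$;
\item[(3)] $A_F\in\rproj{F}$, and $\Lambda_F$ is an $F$-summand of $A_F$;
\item[(4)] $A$ and $K$ are flat over $R$;
\item[(5)] $S$ is open.
\end{enumerate}
Then every space in $\gen_{S,F}(P,[f])$ has underlying module isomorphic to $P$,
and
\[
|\gen_{S,F}(P,[f])|=\frac{|\Delta(O([f_K]))|}{|\Delta(O([f_F]))+\Delta(O([f_S]))|},
\]
where $\Delta$ is the Dickson map of $[f_K]$.
\end{thm}

\begin{proof}
Every coset of $S$ in $K$ is open and so meets $F$. Thus
$0\to R\to S\oplus F\to K\to0$ is exact. As $K$ is flat, the sequence stays exact
after tensoring with any $R$-module $M$, that is,
\begin{equation}\label{EQ:glue}
M=M_S\times_{M_K}M_F.
\end{equation}
If $M=\Hom_A(P',P'')$ with $P',P''\in\rproj{A}$, then $M$ is flat because $A$ is.
In that case $M_S$ and $M_F$ embed in $M_K$, and their intersection is $M$.

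Let $E=\End_A(P)$. For $T\in\{R,S,F,K\}$, put $G_T=E_T^\times$ and $O_T=O([f_T])$.
These are subgroups of the topological group $G_K$, and $G_R=G_S\cap G_F$. By
Lemma~\ref{LM:topology}, the subgroup $G_S=\{g\in G_K:g^{\pm1}\in E_S\}$ is open
and $G_F=E_F\cap G_K$ is dense. Therefore
\begin{equation}\label{EQ:factor}
G_K=G_SG_F.
\end{equation}

\smallskip
\emph{Step 1: The underlying module.}
Let $P'\in\rproj{A}$ admit isomorphisms $\phi:P'_S\to P_S$ and $\psi:P'_F\to P_F$.
By \eqref{EQ:factor}, $\phi\psi^{-1}=\alpha\beta^{-1}$ with $\alpha\in G_S$ and
$\beta\in G_F$. The isomorphism $\alpha^{-1}\phi=\beta^{-1}\psi$ and its inverse
are defined over both $S$ and $F$, hence over $R$. Thus $P'\cong P$.

\smallskip
\emph{Step 2: Double cosets.}
By Step~1, the genus is $Z/G_R$, where $Z$ is the set of classes in $\calQ(P)$
that become isometric to $[f]$ over $S$ and over $F$. Consider
\[
Y=\{(\alpha,\beta)\in G_S\times G_F:\alpha\beta^{-1}\in O_K\}.
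\]
The group $O_S\times O_F$ acts on $Y$ from the left, and $G_R$ acts diagonally
from the right. By \eqref{EQ:factor}, the map
$(\alpha,\beta)\mapsto\alpha\beta^{-1}$ identifies $Y/G_R$ with $O_K$. On the
other hand, the condition defining $Y$ says that $[f_S]\bullet\alpha$ and
$[f_F]\bullet\beta$ agree over $K$. By \eqref{EQ:glue} with $M=\calQ(P)$, they
glue to a unique element of $Z$, and this identifies $(O_S\times O_F)\backslash Y$
with $Z$. Both identifications are equivariant for the remaining action, so
\[
\gen_{S,F}(P,[f])\cong(O_S\times O_F)\backslash Y/G_R\cong O_S\backslash O_K/O_F.
\]

\smallskip
\emph{Step 3: $O_S$ is open in $O_K$.}
Fix a dual basis $\{x_j,\phi_j\}$ of $P$. For $g$ in the open subgroup
$G_S\cap O_K$, consider the form $\mu_g=f_S\bullet g-f_S$. Since
$A_S\subseteq A_K$, we have $\mu_g^\dagger=-\mu_g$ and
$\mu_g(x_j,x_j)\in\Lambda_K$. By Lemma~\ref{LM:generators}, $g\in O_S$ if and only
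if $\mu_g(x_j,x_j)\in\Lambda_S$ for all $j$. This is an open condition, because
$\Lambda_S$ is open in $\Lambda_K$ by (3) and Lemma~\ref{LM:topology}(ii).

\smallskip
\emph{Step 4: Counting.}
The double cosets $O_SgO_F$ are open and partition $O_K$, so they are also closed.
By Theorem~\ref{TH:density}, applied to $[f_F]$,
\[
g\ker\Delta\subseteq\overline{gO_F}\subseteq O_SgO_F
\qquad\text{for all }g\in O_K.
\]
Thus every double coset is a union of fibers of $\Delta$. Consequently, $\Delta$
induces a bijection from $O_S\backslash O_K/O_F$ onto
$\Delta(O_K)/(\Delta(O_S)+\Delta(O_F))$.
\end{proof}

\begin{cor}\label{CR:orders}
Let $R$ be a semilocal principal ideal domain with fraction field $F\neq R$, and
let $S$ be the product of its completions at the nonzero primes. Let
$(A,\sigma,u,\Lambda)$ be a unitary $R$-algebra such that $A$ is torsion-free and
$\dim_FA_F<\infty$. Then $|\gen_{S,F}(P,[f])|$ is a finite power of $2$ for every
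unimodular $(P,[f])$.
\end{cor}

\begin{proof}
Take for $K$ the product of the corresponding completions of $F$. Then $F$ is
dense in $K$ by the approximation theorem for valuations, and torsion-free
$R$-modules are flat. So Theorem~\ref{TH:main} applies, and the size of the genus
divides $2^{|\calI(P_K)|}$.
\end{proof}

\section{Genus of Size $1$}
\label{section:size-one}

Let $R,S,F,K$ be as in Corollary~\ref{CR:orders}. An \emph{$R$-order} is an
$R$-algebra that is free of finite rank over $R$, and it is \emph{hereditary} if
all its one-sided ideals are projective. The following example shows that
\cite[Th.~6.7]{BF} does not hold as stated. It applies equally to
\cite[Th.~3.1]{BF2}. (We refer to the arXiv versions of both papers.)

\begin{example}
Let $R=\Z_{(3)}\cap\Z_{(5)}$. Give the hereditary order $A=\mat{R}{15R}{R}{R}$ the
involution $\mat abcd^\sigma=\mat dbca$, and take $u=1$. Since $2\in R^\times$,
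there is only one choice of $\Lambda$. The element $m=\mat{8}{30}{2}{8}$ is a
symmetric unit of $A$. The forms $x^\sigma y$ and $x^\sigma my$ on $A_A$ define
unimodular quadratic spaces, which are isometric if and only if $z^\sigma z=m$ for
some unit $z=\mat abcd$. This equation is equivalent to the polynomial identity
\[
(aT+b)(cT+d)=(T+3)(T+5).
\]
It has the solution $\mat1315$ over $\Q$ and over $\Z_3$, and the solution
$\mat1513$ over $\Z_5$. So the two spaces are in the same genus. A solution over
$R$ would have $a\in R^\times$ and $b\in\{3a,5a\}$, contradicting $b\in15R$.
So the spaces are not isometric.
\end{example}

In this example, no simple $A$-module is self-dual, and the reflections required
in the proof of \cite[Th.~6.2]{BF} do not exist. The idea of that proof does give
the following statement.

\begin{prp}
Let $(A,\sigma,u,\Lambda)$ be a unitary $R$-algebra with $A$ a hereditary order.
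Suppose that $A$ is maximal, or that every maximal two-sided ideal of $A$ is
stable under $\sigma$. Then $|\gen_{S,F}(P,[f])|=1$ for every unimodular
$(P,[f])$.
\end{prp}

\begin{proof}
Let $\pi$ generate $\Jac(R)$. We first recall why every finitely generated
$A_S$-module $L$ without $\pi$-torsion is projective. The module $L/\pi L$ has
projective dimension at most $1$ over $A$, hence over $A_S$ by flat base change.
So $\pi$ acts surjectively on $\Ext^1_{A_S}(L,N)$ for every finitely generated
$N$, and this group vanishes by Nakayama's Lemma. It follows also that all
finitely generated modules over $A_K=A_S[\pi^{-1}]$ are projective, so $A_K$ is
semisimple.

Fix $i\in\calI(P_K)$. Let $B\cong\mathrm{M}_n(k)$ be the corresponding factor of
$A_K$, and let $V\subseteq P_K$ be a simple $B$-module. We will find
$g\in O([f_S])$ with $(1-g)P_K\cong V$. Then $\Delta(g)$ is the $i$-th standard
basis vector. As $i$ is arbitrary, the proposition follows from
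Theorem~\ref{TH:main}.

Put $W=V\cap P_S$. Since $P_S/W$ is projective, $W$ is a summand of $P_S$. It is
indecomposable, and $A_S$ is semiperfect by completeness, so the reduction
$\bar W$ modulo $\Jac(A_S)$ is simple. We claim that $\bar W$ is self-dual, or
equivalently, that its annihilator is $\sigma$-stable. Under the second hypothesis
this is clear, as $A_S/\pi A_S=A/\pi A$. If $A$ is maximal, then so is $A_S$, by
the correspondence between lattices and their completions \cite[\S5]{Reiner}.
Let $\mathfrak o$ be the valuation ring of $k$. Since $A_S$ stabilizes the lattice
$W\mathfrak o$, maximality forces the stabilizer of $W\mathfrak o$ in $B$ to be a
direct factor of $A_S$. This factor is $\sigma$-stable and isomorphic to
$\mathrm{M}_n(\mathfrak o)$, so it has only one maximal ideal. The claim follows.

Next, we find $\bar y\neq0$ in $\Hom(\bar W,\bar P_S)$ and
$\bar\lambda\in\Lambda_{\bar W}$ with $\bar f\bullet\bar y+\bar\lambda\neq0$.
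This is clear if $\Lambda_{\bar W}\ne0$. Otherwise, all forms on $\bar W$ are
fixed by $\dagger$. If $\bar f\bullet\bar y$ vanished for all $\bar y$,
polarization would then give $\bar h(\bar y\,\cdot,\bar z\,\cdot)=0$ for all
$\bar y,\bar z$, where $h=f_S+f_S^\dagger$. This is impossible, because the
isotypic component of the self-dual module $\bar W$ is a nonzero orthogonal
summand of $\bar P_S$.

Lift $\bar y$ and $\bar\lambda$ to $y:W\to P_S$ and $\lambda\in\Lambda_W$. By
Nakayama's Lemma, $y$ is a split injection and $f_S\bullet y+\lambda$ is
unimodular. Replace $W$ by $yW$ and extend $\lambda$ along a projection
$P_S\to W$. In the notation of section~\ref{section:density} for $[f_S]$, we
obtain $c\in X$ such that $h(\cdot,c\,\cdot)$ is unimodular on $W$. Define
$a:P_S\to W$ by
\[
h(w,cax)=h(w,x)\qquad\text{for all }w\in W,\ x\in P_S.
\]
This map is onto, since $acw=w$ for $w\in W$. With $g=1-a$ and $b=1-ca$, we have
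$a^\tau b=0$. So $c-g^\tau cg\in\Gamma$ by \eqref{EQ:basic}, and in particular
$g^\tau g=1$. As $\End_{A_S}(P_S)$ is module-finite over $S$, the element $g$ is
invertible. It is the required isometry.
\end{proof}

\end{document}
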